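# Semi-parametric efficient estimation of the period of a non-smooth signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic signal of unknown shape is observed in Gaussian white noise during a time $T$. If the shape is smooth, the period can be estimated as accurately as if the shape were known. We treat shapes with infinite Fisher information, for which this fails. When the shape has $L^2$-regularity $H<1$, the known-shape rate $T^{-1-1/(2H)}$ drops to $T^{-1-3/(2+4H)}$ for $H>1/4$ and to $T^{-1-2/(1+4H)}$ for $H<1/4$. We find the exact asymptotic minimax risk for every $H\in(0,1]$ and attain it with a single estimator that does not know $H$. The optimal limit law is normal for $H\ge1/4$ and is a functional of fractional Brownian motion for $H<1/4$. We also characterize the optimal accuracy, up to logarithms, over arbitrary classes of shapes of smoothness above $1/3$, and determine the rate over a two-parameter scale of classes that runs from isolated singularities to everywhere rough signals.

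*Keywords:* adaptive estimation; exact minimax asymptotics; fractional Brownian motion; infinite Fisher information; semi-parametric estimation; unknown period

## 1. Introduction

*The framework.* We observe

$$dx(t)=f(t/\theta)\,dt+dW(t),\qquad |t|\le T/2, \tag{1}$$

where $W$ is a Brownian motion. The shape $f(t)=\sum_k c_ke^{2\pi ikt}$ is real, square integrable and unknown. The period $\theta$ lies in a fixed interval $\Theta=[\alpha,\beta]$, with $0<\alpha<\beta$, and $T\to\infty$.

*Motivation.* The basic semi-parametric question in (1) is how much accuracy is lost by not knowing $f$. For smooth $f$, Golubev [11] proved that nothing is lost at first order: the rate is $T^{-3/2}$ and the parametric variance is attained. Discrete-time models were treated by Hall, Reimann and Rice [12] and by Gassiat and Lévy-Leduc [10], and Serra [20] recently proved a Bernstein–von Mises theorem at the same rate. Castillo [3], following the work of Dalalyan, Golubev and Tsybakov [6] on shifts, located the cost of the unknown shape in the second-order term, which is the risk of estimating $f'$.

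This theory requires $f'\in L^2$. It therefore excludes square waves, sawtooth waves, sharp cusps and fractal waveforms, although their fine structure makes these signals the most informative about the period.

*Non-smooth signals.* For a known shape, jumps and cusps lead to faster rates and to limit likelihood ratios driven by fractional Brownian motion. See Ibragimov and Has'minskii [15], Höpfner and Kutoyants [14] and Chernoyarov, Dachian and Kutoyants [4]. To our knowledge, the optimal rate for an unknown non-smooth shape has not been determined.

The closest results concern other models. Weighting each frequency by its signal-to-noise ratio is classical in delay estimation for Gaussian signals (Hannan and Thomson [13], Knapp and Carter [17]). Koike [18] studied a small lag between noisy Brownian motions, a parametric relative of our case $H=1/2$. For location families, Compton and Valiant [5] and Wang and Gao [21] ask when the known-density rate can be attained.

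*Objective and results.* Suppose that $\sum_{k\ge K}|c_k|^2$ behaves like a multiple of $K^{-2H}$. We obtain the following optimal rates.

| Regularity | Known shape | Unknown shape | Optimal limit law |
|---|---|---|---|
| $1/4<H<1$ | $T^{-1-1/(2H)}$ | $T^{-1-3/(2+4H)}$ | normal |
| $H=1/4$ | $T^{-3}$ | $T^{-2}(\log T)^{-1/2}$ | normal |
| $0<H<1/4$ | $T^{-1-1/(2H)}$ | $T^{-1-2/(1+4H)}$ | Pitman law for fractional Brownian motion of index $\frac12+2H$ |

Theorem 1 gives the exact risk of an adaptive estimator in all these cases and for $H=1$. Theorem 2 shows that no estimator does better, either in the minimax sense or at almost every fixed shape. The cost of the unknown shape thus becomes a power of $T$ as soon as $H<1$.

Shapes with more structure can be easier. Theorem 3 reduces the problem over an arbitrary class to one nonparametric quantity: the part of the energy of the increments of $f$ that can be recovered from noisy data. Theorem 4 computes the rate when the roughness at scale $2^{-j}$ is carried by about $2^{jD}$ locations. Up to logarithms, the known-shape rate is attainable if and only if $D=0$.

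*Structure of the paper.* The estimator is defined in Section 2. Section 3 states the results and gives the main arguments. Section 4 proves the technical statements on which they rely.

## 2. Construction of the estimator

Let $\nu=T/\theta$ be the number of cycles and $I=[-1/2,1/2]$. The process $y(t)=T^{-1/2}x(Tt)$ satisfies

$$dy(t)=\sqrt T f(\nu t)\,dt+dW(t),\qquad t\in I, \tag{2}$$

with a new Brownian motion $W$. A small error $h$ on $\nu$ corresponds to an error of about $\theta^2h/T$ on $\theta$. Put

$$e_\omega(t)=e^{2\pi i\omega t},\qquad \phi(\omega)=\int_Ie_\omega=\frac{\sin\pi\omega}{\pi\omega},\qquad Y(\omega)=\int_I\bar e_\omega\,dy .$$

We use the weighted criterion of [3],

$$\mathrm L(\mu)=\sum_{k=1}^N\hat\lambda_k|Y(k\mu)|^2 . \tag{3}$$

The number of harmonics that matter may now be almost $T^2$. We therefore bring them in gradually, while narrowing the search interval.

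If $W'$ is an independent Brownian motion and $0<\epsilon<1$, then

$$y_1=\sqrt\epsilon\,y+\sqrt{1-\epsilon}\,W',\qquad y_2=\sqrt{1-\epsilon}\,y-\sqrt\epsilon\,W' \tag{4}$$

are independent. They follow (2) with the signal multiplied by $\sqrt\epsilon$ and $\sqrt{1-\epsilon}$ respectively. We take $\epsilon=1/\log T$ and write $Y_1$ for the transform of $y_1$.

**Step 1.** Let $\mu_0$ be the smallest $\mu\in[T/\beta,T/\alpha]$ with $|Y_1(\mu)|\ge T^{1/4}$. Let $\nu_1$ maximize $|Y_1|$ on $[\mu_0,3\mu_0/2]$.

**Step 2.** With $K_1=\lceil T^{1/20}\rceil$, let $\hat H,\hat A>0$ solve

$$\epsilon^{-1}\sum_{K\le k<2K}|Y_1(k\nu_1)|^2=T\hat A\,\frac{1-4^{-\hat H}}{2\hat H}\,K^{-2\hat H}\qquad\text{for }K=K_1\text{ and }K=K_1^2 .$$

Put $\hat s_k=\hat ATk^{-1-2\hat H}$ and $\hat\lambda_k=\hat s_k/(1+\hat s_k)$.

**Step 3.** Let $w_j=T^{-j/8}$ and $N_j=\lfloor T^{1/4}/w_j\rfloor$. Let $J$ be the largest $j\in\{1,\dots,16\}$ such that

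$$\sum_{1\le k\le T^3}\hat\lambda_k\hat s_k(1\wedge kw_j)^2\ge\log^6T .$$

Let $\mathrm L_j$ be the criterion (3) computed from $y_2$ with $N=N_j$, and let $\mathcal V_j=[\nu_j-w_j,\nu_j+w_j]$. For $j<J$, define $\nu_{j+1}$ as a maximizer of $\mathrm L_j$ on $\mathcal V_j$.

**Step 4.** Put

$$\nu^*=\int_{\mathcal V_J}\mu\, e^{\mathrm L_J(\mu)}d\mu\Big/\int_{\mathcal V_J}e^{\mathrm L_J(\mu)}d\mu ,$$

and let $\theta^*$ be the projection of $T/\nu^*$ onto $[\alpha/2,2\beta]$.

If some step is undefined, set $\theta^*=\alpha$. Averaging $\theta^*$ over $W'$ removes the randomization without increasing the quadratic risk.

## 3. First-order asymptotics in the period model

The letters $c,C$ denote positive constants that may depend on $\Theta$ and on the class of shapes. An event is *negligible* if its probability is $O(T^{-p})$ for every $p$. We write $\|\cdot\|$ for $L^2$ norms.

### 3.1. Assumptions on the model

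Fix $\rho,R,A>0$ and $0<H\le1$. We consider the conditions

$$(\mathbf F)\quad |c_1|\ge\rho,\quad \|f\|\le R;\qquad\qquad(\mathbf R)\quad \lim_{K\to\infty}K^{2H}\sum_{k\ge K}|c_k|^2=\frac A{2H}.$$

A *uniform class* is a set of shapes satisfying (**F**) on which the limit (**R**) is uniform. The lower bound on $|c_1|$ is the identifiability condition of [3].

For $H<1$, condition (**R**) is equivalent to $\|f(\cdot+t)-f\|^2\sim C|t|^{2H}$ as $t\to0$ ([1], Theorem 8.1.10). It holds with $H=1/2$ for piecewise $C^1$ shapes with jumps, and for almost every Brownian bridge. For $H\ne1/2$ it holds for a shape with one singularity of the form $|t|^{H-1/2}$.

### 3.2. Asymptotics for the risk

Put $a=1+2H$ and define $h_T>0$ by

$$
\begin{aligned}
h_T^{-2}&=\tfrac{2\pi^2}{9}\,AT\log T, && H=1,\\
h_T^{-2}&=\frac{2\pi^3}{3a\sin\{\pi(3-a)/a\}}\,(AT)^{3/a}, && \tfrac14<H<1,\\
h_T^{-2}&=\tfrac{2\pi^2}{9}\,(AT)^2\log T, && H=\tfrac14,\\
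h_T^{-(1+4H)}&=2(AT)^2\int_0^\infty\frac{1-\phi(x)^2}{x^{2+4H}}\,dx, && 0<H<\tfrac14 .
\end{aligned} \tag{5}
$$

Let $\gamma=\min(1,\frac12+2H)$. Let $B$ be a two-sided fractional Brownian motion with $B(0)=0$ and $\mathbf E\{B(u)-B(u')\}^2=|u-u'|^{2\gamma}$. Define

$$Z(u)=e^{B(u)-|u|^{2\gamma}/2},\qquad \zeta_H=\frac{\int uZ(u)\,du}{\int Z(u)\,du},\qquad\kappa_H=\mathbf E\zeta_H^2 .$$

For $H\ge1/4$ the process $B$ is linear, so $\zeta_H$ is standard normal and $\kappa_H=1$. The normalized risk is

$$\mathcal R_T(\hat\theta;\theta,f)=\frac{T^2}{\theta^4h_T^2}\,\mathbf E_{\theta,f}(\hat\theta-\theta)^2 .$$

**Theorem 1.** *Let $F$ be a uniform class, with any $H\in(0,1]$ and $A>0$. Uniformly over $\theta\in\Theta$ and $f\in F$,*

$$\frac{T(\theta^*-\theta)}{\theta^2h_T}\to\zeta_H\ \text{ in law},\qquad \mathcal R_T(\theta^*;\theta,f)\to\kappa_H .$$

*Remark 1.* The second-order term in [3] is $R_T(f,\lambda)/\|f'\|^2$, where $R_T(f,\lambda)$ is the risk of a linear estimator of $f'$. For smooth $f$,

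$$\|f'\|^2-\min_\lambda R_T(f,\lambda)=\sum_{k\in\mathbb Z}(2\pi k)^2\frac{T|c_k|^4}{1+T|c_k|^2}.$$

Take $|c_k|^2=A|k|^{-a}$. Both terms on the left are then infinite, but the right side stays finite if $H>1/4$. Multiplied by $T^3/(12\theta^4)$, it is asymptotic to the inverse of the variance in Theorem 1.

*Remark 2.* For $1/4<H<1$, the information comes from harmonics of order $T^{1/(1+2H)}$, the highest that can be estimated. For $H<1/4$, it comes from harmonics of order $T^{2/(1+4H)}$. Each of these is far below the noise level, and they can only be detected collectively, as in the theory of Ingster and Suslina [16].

The proofs use the notation

$$s_k=ATk^{-a},\qquad\lambda_k=\frac{s_k}{1+s_k},$$

$$V_N(h)=\sum_{k=1}^N\lambda_ks_k\{1-\phi(kh)^2\},\qquad \Omega_N(h)=\sum_{k=1}^N\lambda_ks_k(1\wedge k|h|)^2 ,$$

and $\Omega=\Omega_\infty$. Note that $V_N\asymp\Omega_N$.

**Proof of Theorem 1.** We argue along an arbitrary sequence of parameters in $\Theta\times F$. Negligible events can be discarded, because $\theta^*$ is bounded and $h_T^{-1}\le CT^2$.

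Condition on $y_1$. By Lemma 2, we may assume that $|\nu_1-\nu|\le T^{-1/5}$ and that $\hat s_k/s_k\to1$ uniformly in $k\le T^3$. We have $\Omega(w_1)\ge cT^{3/4}$, and $\Omega(w_{16})\to0$ by Lemma 3(b). Hence $J$ is defined and $J\le15$. By Lemma 3(a),

$$\Omega(w_J)\ge c\log^6T,\qquad\Omega(w_{J+1})\le C\log^6T .$$

Lemma 3(b) then gives $w_J/h_T\to\infty$ and $w_{J+1}\le h_T\log^7T$. In particular, $N_Jh_T\to\infty$.

By Lemma 5, outside a negligible event,

$$\mathrm L_j(\nu+h)-\mathrm L_j(\nu)\le-c\,\Omega_{N_j}(h)+C\log^4T\qquad(|h|\le2w_j,\ j\le J). \tag{6}$$

Suppose that $j<J$ and $|\nu_j-\nu|\le w_j/2$. If $|h|\ge w_{j+1}/2$, then $N_j|h|\ge1$, so $\Omega_{N_j}(h)\ge c\,\Omega(w_J)\ge c\log^6T$. The right side of (6) is then negative. Thus $|\nu_{j+1}-\nu|\le w_{j+1}/2$, and by induction $|\nu_J-\nu|\le w_J/2$.

Put $Z_T(u)=\exp\{\mathrm L_J(\nu+uh_T)-\mathrm L_J(\nu)\}$. Then

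$$\frac{\nu^*-\nu}{h_T}=\frac{\int uZ_T(u)\,du}{\int Z_T(u)\,du}. \tag{7}$$

The range of integration has length at most $CT^2$, and its endpoints tend to $\pm\infty$. By Lemmas 3 and 5 and Kolmogorov's criterion, $Z_T$ converges in law to $Z$ uniformly on compact sets.

It remains to control the tails. For $|u|\ge\log^7T$, inequality (6) gives $\log Z_T(u)\le-c\log^7T$. On $[-1,1]$, Lemma 5(b) gives $\log Z_T\ge-C\log^2T$. So the range $|u|\ge\log^7T$ changes (7) by $o(1)$.

On the remaining range, let $M$ be the process of Lemma 5 and let $M_i$ be the supremum of $|M(uh_T)|$ over $u\in[i,i+1]$. Lemma 5(a), Lemma 3(b) and Kolmogorov's criterion give $\mathbf EM_i^p\le C_p(1+|i|)^{\gamma p}$ for all $p$. Summing over $i$ shows that $\sup_u\{|M(uh_T)|-c|u|^{2\gamma}\}$ has bounded moments of all orders, for each $c>0$. Moreover, $V_{N_J}(uh_T)\ge c|u|^{2\gamma}\ge c|u|$ for $|u|\ge1$. Hence there is a variable $\Xi_T\ge0$ with bounded moments such that

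$$\log Z_T(u)\le\Xi_T-c|u|,\qquad\inf_{|u|\le1}\log Z_T(u)\ge-\Xi_T .$$

These bounds make the tails of both integrals uniformly small, so (7) converges in law to $\zeta_H$. They also bound (7) by $C(1+\Xi_T)$, so all its moments converge. Finally, $\theta^*-\theta=-\{1+o(1)\}\theta^2(\nu^*-\nu)/T$, and $\zeta_H$ is symmetric. $\square$

### 3.3. Lower bound for the risk

Let $\Pi$ be the following law of $(\theta,f)$, which does not depend on $T$. The variable $1/\theta$ is uniform on $[1/\beta,1/\alpha]$, and $c_0$ is standard normal. For $k\ge1$, $c_k$ is centered circular complex normal with $\mathbf E|c_k|^2=Ak^{-a}$. All these variables are independent.

By the strong law of large numbers and summation by parts, $\Pi$-almost every $f$ satisfies (**R**). The law of $f$ has full support. By Egorov's theorem, every ball of $L^2$ therefore contains a uniform class of positive probability.

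**Theorem 2.** *Let $H\in(0,1]$ and $A>0$. For any estimators $\hat\theta_T$ and any measurable set $E$ of pairs $(\theta,f)$,*

$$\liminf_{T\to\infty}\int_E\mathcal R_T(\hat\theta_T;\theta,f)\,d\Pi\ge\kappa_H\,\Pi(E). \tag{8}$$

*In particular, $\limsup_T\mathcal R_T(\hat\theta_T;\theta,f)\ge\kappa_H$ for $\Pi$-almost every $(\theta,f)$. For every uniform class $F$ of positive probability,*

$$\lim_{T\to\infty}\ \inf_{\hat\theta}\ \sup_{\theta\in\Theta,\,f\in F}\mathcal R_T(\hat\theta;\theta,f)=\kappa_H ,$$

*and $\theta^*$ attains this limit.*

Write $U_\mu f=f(\mu\,\cdot)\in L^2(I)$. Counting complete cycles gives

$$\|U_\mu^*U_\mu-\mathrm{Id}\|_{\rm op}\le1/\mu . \tag{9}$$

**Proof.** *Localization.* Fix $b>0$ and cut the range of $\nu$ into cells of length $2bh_T$. The leftover piece has vanishing probability. Let $k_T=\lceil\log\log T\rceil$, and let $\mathcal G_T$ be generated by the cell containing $\nu$ and by the $c_k$ with $|k|<k_T$.

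We have $\Pi(E\mid\mathcal G_T)\to\mathbf 1_E$ in $L^1$. Indeed, the corresponding convergence holds for bounded continuous functions of finitely many coordinates, and these are dense in $L^1$.

Project $\hat\theta_T$ onto the periods that correspond to the cell. This lowers the normalized loss to $\{1+o(1)\}(\hat\nu-\nu)^2/h_T^2$, where $\hat\nu$ lies in the cell. This loss is bounded, so $\mathbf 1_E$ may be replaced by $\Pi(E\mid\mathcal G_T)$. By Fatou's lemma, it suffices to bound the Bayes risk given $\mathcal G_T$ from below.

*A reduced model.* Let $\nu_0$ be the center of the cell and $g$ the known part of $f$. Put $w=bh_T$ and $N=\lfloor T^{1/4}/w\rfloor$. Within the cell,

$$\sqrt T\,\|U_\nu g-U_{\nu_0}g\|\le Cb\sqrt T\,h_Tk_T^{3/2}\|f\|\to0 .$$

So we may replace $U_\nu g$ by $U_{\nu_0}g$ and subtract it, at a vanishing cost in total variation.

The harmonics $|k|>N$ add a positive operator to the covariance of the observation. By (9), its squared Hilbert–Schmidt norm is at most $C\sum_{k>N}s_k^2\le CT^2N^{-1-4H}$. This tends to zero, because $h_T\le CT^{-2/(1+4H)}$ for every $H$. These harmonics can therefore also be removed at a vanishing cost.

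*The likelihood.* Index vectors and matrices by $k_T\le|k|\le N$. Let $z_\mu=(Y(k\mu))_k$ and $\Lambda=\operatorname{diag}(\lambda_{|k|})$, and put $Q_\mu=\Lambda^{1/2}(U_\mu^*U_\mu-\mathrm{Id})\Lambda^{1/2}$. After integrating out $f$, the log-likelihood of $\mu$ in the reduced model is, up to a constant,

$$\tfrac12z_\mu^*\Lambda^{1/2}(\mathrm{Id}+Q_\mu)^{-1}\Lambda^{1/2}z_\mu-\tfrac12\log\det(\mathrm{Id}+Q_\mu).$$

The matrix $Q_\mu$ has zero diagonal. By (9), $\|Q_\mu\|_{\rm op}\le C/T$ and $\|Q_\mu\|_{\rm HS}^2\le CT^{-2}\sum\lambda_k^2\to0$. The log-likelihood is therefore

$$\{1+O(1/T)\}\,\mathrm L^\circ(\mu)+o(1),\qquad \mathrm L^\circ(\mu)=\sum_{k=k_T}^N\lambda_k|Y(k\mu)|^2 .$$

Now $\mathbf E\,\mathrm L^\circ(\nu)\le C\sum_{k\ge k_T}s_k=o(T)$. By Lemmas 3 and 5, applied for almost every $f$, the process $\mathrm L^\circ(\nu+uh_T)-\mathrm L^\circ(\nu)$ converges in law to $\log Z(u)$, uniformly on the cell. The factor $1+O(1/T)$ thus has no effect, and the exact likelihood ratio converges to $Z$.

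*The Bayes risk.* When $\nu=\nu_0+tbh_T$ with $|t|<1$, the normalized error of the posterior mean converges in law to

$$\zeta_{b,t}=\int_{-b(1+t)}^{b(1-t)}uZ(u)\,du\Big/\int_{-b(1+t)}^{b(1-t)}Z(u)\,du .$$

This holds along any sequence of cells. By bounded convergence, the conditional Bayes risk tends to $\frac12\int_{-1}^1\mathbf E\zeta_{b,t}^2\,dt$. Letting $b\to\infty$ and using Fatou's lemma gives (8).

If the upper limit of the risk were below $\kappa_H$ on a set of positive measure, the risk would be at most some $\kappa'<\kappa_H$ on a subset of positive measure, for all large integers $T$. This contradicts (8). The minimax statement follows from (8) with $E=\Theta\times F$ and from Theorem 1. $\square$

### 3.4. Arbitrary classes of shapes

For $0<h\le1$, put

$$\|f\|_h^2=\sum_k(1\wedge|k|h)^2|c_k|^2 ,$$

which is comparable to $\sup_{|t|\le h}\|f(\cdot+t)-f\|^2$. When $f$ is known, the natural accuracy for $\nu$ solves $T\|f\|_h^2\asymp1$. We now identify the quantity that replaces this energy when $f$ is unknown.

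Consider the auxiliary observation $z=\sqrt Sf+\xi$, where $\xi$ is white noise on $[0,1]$. The *gain* of an estimator $\hat f(z)$ is

$$g_S(h;f,\hat f)=S\{\|f\|_h^2-\mathbf E\|\hat f-f\|_h^2\}=S\,\mathbf E\{2\langle\hat f,f\rangle_h-\|\hat f\|_h^2\}.$$

For a class $F$, let $G_S(h;F)=\sup_{\hat f}\inf_{f\in F}g_S(h;f,\hat f)$. For $0<\sigma\le1$, let $\mathcal W_\sigma$ be the set of shapes with $|c_1|\ge\rho$ and $\sum(1+|k|)^{2\sigma}|c_k|^2\le R^2$.

**Theorem 3.** *Let $p>0$. There are constants $c_0,C_0>0$ such that, for large $T$, every $F\subset\mathcal W_\sigma$ and every $h\in(0,1]$:*

(i) *If $G_{20T}(h;F)\le c_0$, then every estimator satisfies $\sup_{\Theta\times F}\mathbf P(|\hat\nu-\nu|\ge h/2)\ge1/4$.*

(ii) *If $\sigma>1/3$ and $G_{T/16}(h;F)\ge C_0\log T$, then some estimator satisfies $\sup_{\Theta\times F}\mathbf P(|\hat\nu-\nu|>4h)\le T^{-p}$.*

No convexity or other structure is required of $F$. The condition $\sigma>1/3$ allows all shapes of bounded variation.

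Part (ii) follows from a pointwise statement that holds for every $\sigma>0$. A harmonic $k$ for which $kh/\nu$ is an integer is compatible with both $\nu$ and $\nu+h$, so very high harmonics must be left out. Let $\|\cdot\|_{h,*}$ and $g^*_S$ be defined as above, with the sum restricted to $|k|h\le T/(4\beta)$. A *dyadic* number is one of the form $2^{-j}$, $j\ge0$.

**Proposition 1.** *Let $\sigma\in(0,1]$ and $p>0$. There is $C_1$ with the following property for large $T$. Given any collection $\mathcal C$ of at most $T$ estimators $\hat f$, there is an estimator $\hat\nu$ such that*

$$\mathbf P_{\theta,f}(|\hat\nu-\nu|>2h)\le T^{-p}$$

*whenever $\theta\in\Theta$, $f\in\mathcal W_\sigma$, $h$ is dyadic and*

$$\max_{\hat f\in\mathcal C}g^*_{T/16}(h';f,\hat f)\ge C_1\log T\qquad\text{for every dyadic }h'\in[h,1]. \tag{10}$$

**Proof of Theorem 3.** (i) Let $\mathbf P_0$ be the law of $\xi$. Estimators with $\|\hat f\|\le R$ form a weakly compact convex subset of $L^2(\mathbf P_0;L^2)$. On this set the gain is concave and, by Fatou's lemma, upper semicontinuous. The minimax theorem of Fan [9] gives a finitely supported prior on $F$ under which

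$$S\,\mathbf E\|\mathbf E(f\mid z)\|_h^2\le2c_0,\qquad S=20T .$$

Take $\nu$ and $\nu+h$ in the parameter range, and let $\mathbf Q_\nu,\mathbf Q_{\nu+h}$ be the corresponding mixture laws of $y$. Put $\Delta=U_{\nu+h}-U_\nu$. By (9), $\|\Delta g\|^2\le8\|g\|^2$ and $\|\Delta g\|\le h\|g'\|$. Splitting $g$ at frequency $1/h$ gives

$$\|\Delta g\|\le C\|g\|_h . \tag{11}$$

With independent white noises $\xi_1,\xi_2$, let

$$z_1=\sqrt{2T}\,U_\nu f+\xi_1,\qquad z_2=\sqrt{2T}\,\Delta f+\xi_2 .$$

Then $(z_1+z_2)/\sqrt2$ has law $\mathbf Q_{\nu+h}$, and $(z_1+\xi_2)/\sqrt2$ has law $\mathbf Q_\nu$. Given $z_1$, the logarithm of the density of $z_2$ with respect to white noise has gradient $\sqrt{2T}\,\mathbf E(\Delta f\mid z_1,z_2)$. Data processing and the Gaussian logarithmic Sobolev inequality [2] give

$$\mathrm{KL}(\mathbf Q_{\nu+h},\mathbf Q_\nu)\le T\,\mathbf E\|\mathbf E(\Delta f\mid z_1,z_2)\|^2 .$$

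Since $2T(\|U_\nu g\|^2+\|\Delta g\|^2)\le S\|g\|^2$, the pair $(z_1,z_2)$ can be simulated from $z$ by applying a contraction and adding noise. By Jensen's inequality and (11), the divergence is at most $Cc_0$. For small $c_0$, the total variation distance is at most $1/2$, which proves (i).

(ii) Choose $\hat f$ with gain at least $\frac12C_0\log T$ on $F$ at scale $h$. For dyadic $h'\ge h$, multiply its $k$th coefficient by $(1\wedge|k|h)^2/(1\wedge|k|h')^2$. At scale $h'$, the new estimator has the same linear term in its gain and a smaller quadratic term.

If $h'\le T^{-1/2}\log T$, passing from $g_S$ to $g_S^*$ costs at most $CT(T^{3/2}/\log T)^{-2\sigma}=o(1)$. If $h'>T^{-1/2}\log T$, use instead the unbiased estimator of the first harmonic alone, whose gain is $2h'^2(S|c_1|^2-1)\ge c\log^2T$. Apply Proposition 1 with $h$ rounded up to a dyadic number. Only $O(\log T)$ scales are involved, because the gain is at most $SR^2h^{2\sigma}$. $\square$

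*Remark 3.* Take $F=\{f\}$ and $\hat f=f$, where $f$ satisfies (**F**) and (**R**) with $H<1$. Part (i) and Proposition 1 then recover the known-shape rate $T^{-1-1/(2H)}$, up to a logarithm.

We now interpolate between isolated singularities and everywhere rough shapes. Let $\psi_{jl}$, $0\le l<2^j$, be the periodized Meyer wavelets [19], and let $f_j=(\langle f,\psi_{jl}\rangle)_l$. Level $j$ has its spectrum in $2^j/3\le|k|\le2^{j+2}/3$, so

$$\|f\|_h^2\asymp\sum_j(1\wedge2^jh)^2|f_j|_2^2 . \tag{12}$$

For $0<H<1$ and $0\le D\le1$, let $\mathcal B(H,D)$ consist of the shapes that satisfy (**F**) and

$$R^{-1}h^H\le\|f\|_h\le Rh^H\quad(0<h\le1),\qquad |f_j|_1\le R\,2^{-j(H-D/2)}\quad(j\ge0).$$

The last condition is a bound in the Besov space $B_{1,\infty}^{H+(1-D)/2}$. It forces a fixed share of the energy at scale $2^{-j}$ into $O(2^{jD})$ coefficients.

**Theorem 4.** *Let $R$ be large enough, and put*

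$$r=\max\Big\{\frac{2+D}{4H+2D},\ \frac2{1+4H}\Big\}.$$

*Then, for large $T$,*

$$\frac c{\log^2T}\le T^{2+2r}\,\inf_{\hat\theta}\sup_{\Theta\times\mathcal B(H,D)}\mathbf E(\hat\theta-\theta)^2\le C\log^{2r}T .$$

Note that $r=1/(2H)$ if and only if $D=0$. A shape of bounded variation with a jump and $c_1\neq0$ belongs to $\mathcal B(1/2,0)$ for suitable $\rho,R$. Its period can thus be estimated at rate $T^{-2}\log T$. A Brownian shape has the same $H$, but by Theorem 2 allows only $T^{-7/4}$.

**Proof.** *Upper bound.* After enlarging $R$, the class lies in $\mathcal W_{H/2}$. By (12), within a bounded distance of any level there is a level $j$ with $|f_j|_2^2\ge c2^{-2jH}$. We use only such levels, and we take $S=T/16$.

Let $\hat g$ be an estimator in the span of level $j$, where $2^jh'\le C$. Multiply its $k$th Fourier coefficient by $(1\wedge2^jh'/3)^2/(1\wedge|k|h')^2$. The resulting $\hat f$ satisfies

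$$g_S^*(h';f,\hat f)\ge c(1\wedge2^jh')^2\,S\,\mathbf E\{2\langle\hat g,f\rangle-\|\hat g\|^2\}. \tag{13}$$

First, let $K^{2H+D}=c_1T/\log T$ with $c_1$ small, and take $2^j\asymp\min(K,1/h')$. Let $\hat g$ be soft thresholding at $\{2\log(2^jT)/S\}^{1/2}$. By the risk bound of Donoho and Johnstone [8], its risk is at most

$$C(\log T/T)^{1/2}|f_j|_1+1/T\le\tfrac12|f_j|_2^2 .$$

So (13) is at least $c(1\wedge2^jh')^2T2^{-2jH}$. This exceeds $C_1\log T$ for all $h'\ge K^{-1-D/2}$, provided $c_1$ is small.

Second, take $2^j\asymp1/h'$ and put $E_j=S|f_j|_2^2$. Let $\hat g$ be the unbiased estimator of level $j$, multiplied by a dyadic number $t$. Then (13) is at least $c\{2tE_j-t^2(E_j+2^j)\}$. The best $t$ gives at least

$$cE_j^2/(E_j+2^j)\ge c\min(Th'^{2H},\,T^2h'^{1+4H}).$$

This exceeds $C_1\log T$ for $h'\ge C(\log T/T^2)^{1/(1+4H)}$.

The possible choices of $(j,h',t)$ give $O(\log^3T)$ estimators. Proposition 1, with large $p$, proves the upper bound.

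*Lower bound.* Start from $2\rho\cos2\pi t$. Split each level $j\ge3$ into $2^{\lfloor jD\rfloor}$ groups of equal size $n_j\asymp2^{j(1-D)}$. Independently in each group, give one uniformly chosen coefficient the value $\pm2^{-j(H+D/2)}$, with a random sign. By (12), this prior is supported on $\mathcal B(H,D)$.

Let $S=20T$, $v_j=\sqrt S\,2^{-j(H+D/2)}$ and $K=T^{1/(2H+D)}$. In units of the noise, the posterior mean of coordinate $l$ of a group is

$$v_j\sinh(v_jz_l)\Big/\sum_{l'}\cosh(v_jz_{l'}),$$

and the denominator is at least $n_j$. If $2^j\ge K$, then $v_j$ is bounded, so the group contributes at most $Cv_j^4/n_j$ to $S\,\mathbf E|\mathbf E(f_j\mid z)|_2^2$. For lower levels, we bound this quantity by $S|f_j|_2^2$. The Bayes gain bounds $G_S$ from above, so

$$G_S(h;\mathcal B(H,D))\le Ch^2K^{2+D}+CT^2\sum_{2^j\ge K}(1\wedge2^jh)^22^{-j(1+4H)} .$$

The last term is $O(h^2K^{1+2D})$ if $H>1/4$, and $O(T^2h^{1+4H}\log(1/h))$ otherwise. The bound tends to zero for $h=T^{-r}/\log T$, and Theorem 3(i) applies. $\square$

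*Remark 4.* The constants in Theorems 1 and 2 are exact. We do not determine the optimal logarithmic factors in Theorems 3 and 4.

## 4. Technical proofs

Put $m_k=\sqrt Tc_k$ and $\xi(\omega)=\int_I\bar e_\omega\,dW$, so that $Y(\omega)=\sum_lm_l\phi(l\nu-\omega)+\xi(\omega)$. Let

$$\mathcal A=\Big\{\sup_{|\omega|\le T^5}(|\xi(\omega)|+|\xi'(\omega)|)\le\log T\Big\}.$$

The process $\xi$ and its derivatives have bounded variances. Gaussian concentration on unit intervals and a union bound show that $\mathcal A^c$ is negligible.

### 4.1. Behavior of the preliminary estimators

**Lemma 1.** *Let $\|f\|\le R$. For $|x|\le\nu/2$,*

$$Y(k\nu+x)=m_k\phi(x)+\xi(k\nu+x)+\ell_k(x),$$

*where $|\ell_k|+|\ell_k'|\le\bar\ell_k$ and $\sum_{1\le k\le T^3}\bar\ell_k^{\,2}\le CT^{-1}\log^2T$.*

**Proof.** Since $|\phi(x)|+|\phi'(x)|\le C/|x|$, we may take $\bar\ell_k=CT^{-1}\sum_{l\ne k}|m_l|/|l-k|$. Use Young's convolution inequality for the terms with $|l|\le2T^3$, and the Cauchy–Schwarz inequality for the others. The norm of $(\bar\ell_k)$ is then at most $CT^{-1}\log T\,(\sum|m_l|^2)^{1/2}$. $\square$

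**Lemma 2.** *Assume (**F**), and let $1/\log T\le\epsilon<1$ in (4). Outside a negligible event, $|\nu_1-\nu|\le T^{-1/5}$. Over a uniform class, outside the same event, $\hat s_k/s_k\to1$ uniformly in $k\le T^3$.*

**Proof.** Work on the event $\mathcal A$ for the noise of $y_1$. For $T/\beta\le\mu\le3\nu/2$ and $l\ne1$, we have $|l\nu-\mu|\ge cT(1+|l|)$. Hence

$$Y_1(\mu)=\sqrt\epsilon\,m_1\phi(\mu-\nu)+O(\log T).$$

It follows that $\nu-CT^{1/4}\le\mu_0\le\nu$. Comparing $|Y_1(\nu_1)|$ with $|Y_1(\nu)|$ gives $1-|\phi(\nu_1-\nu)|\le CT^{-1/2}\log^{3/2}T$, which proves the first claim.

For $k<2K_1^2$ we have $k|\nu_1-\nu|\to0$. By Lemma 1, the square root of the left side in Step 2 is

$$\{1+o(1)\}\Big(\sum_{K\le k<2K}|m_k|^2\Big)^{1/2}+O(\sqrt K\log^{3/2}T).$$

By (**R**), the sum is asymptotic to $TA(1-4^{-H})K^{-2H}/(2H)\ge cT^{4/5}$, so the error term is of smaller order. Thus $\hat H-H=o(1/\log T)$ and $\hat A\to A$, which proves the second claim. $\square$

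### 4.2. Behavior of the deterministic part

Let $K_T=(AT)^{1/a}$. By (5), both $K_Th_T$ and $K_T/T$ are bounded by negative powers of $T$.

**Lemma 3.**

(a) *If $N|h|\ge1$, then $\Omega_N(h)\asymp\Omega(h)$.*

(b) *We have $\Omega(uh_T)\le C|u|$ for $|u|\le1$, and $\Omega(uh_T)\asymp|u|^{2\gamma}$ for $1\le|u|\le\log^7T$.*

(c) *If $Nh_T\to\infty$, then $V_N(uh_T)\to|u|^{2\gamma}/2$, locally uniformly in $u$.*

(d) *Over a uniform class, for $i=1,2$, uniformly in $|h|\le4T^{-1/8}$ and $N\ge T^{1/4}$,*

$$\sum_{k=1}^N\lambda_k^i(|m_k|^2-s_k)\{1-\phi(kh)^2\}=o(\Omega_N(h)).$$

**Proof.** Since $\lambda_k$ decreases, $\sum_{k>N}\lambda_ks_k\le CN\lambda_Ns_N$. When $N|h|\ge1$, the terms $N/2\le k\le N$ of $\Omega_N(h)$ already have this order. This proves (a).

Next, $\lambda_ks_k=\psi(k/K_T)$ with $\psi(x)=x^{-a}/(1+x^a)$. Also $1-\phi(x)^2\asymp1\wedge x^2$, and $1-\phi(x)^2\sim\pi^2x^2/3$ at zero. As $K_T|h|\to0$ and $N|h|\to\infty$, comparison with an integral gives

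$$V_N(h)\sim\begin{cases}\frac{\pi^2}3h^2K_T^3\log K_T, & H=1,\\[2pt] \frac{\pi^2}3h^2K_T^3\int_0^\infty x^2\psi(x)\,dx, & \frac14<H<1,\\[2pt] \frac{\pi^2}3h^2K_T^3\log\{1/(K_T|h|)\}, & H=\frac14,\\[2pt] K_T^{2a}|h|^{2a-1}\int_0^\infty\{1-\phi(x)^2\}x^{-2a}dx, & H<\frac14.\end{cases}$$

The dominant ranges are, in order, $k\le K_T$, $k\asymp K_T$, $K_T\le k\le1/|h|$ and $k\asymp1/|h|$. The integral in the second line equals $\pi/[a\sin\{\pi(3-a)/a\}]$. At $h=h_T$, both logarithms are asymptotic to $\frac13\log T$. Together with (5), this proves (b) and (c).

For (d), let $b_k=\lambda_k^i\{1-\phi(kh)^2\}$ for $1\le k\le N$, and $b_0=b_{N+1}=0$. For $k\le N$,

$$|b_k-b_{k-1}|\le Ck^{-1}\lambda_k(1\wedge k|h|)^2 .$$

By (**R**), $|\sum_{l\ge k}(|m_l|^2-s_l)|\le\eta_kks_k$, where $\eta_k$ is bounded and tends to zero. Summation by parts bounds the sum in (d) by

$$C\sum_{k=1}^N\eta_k\lambda_ks_k(1\wedge k|h|)^2+C\eta_{N+1}\Omega_N(h).$$

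Each fixed $k$ contributes $O(Th^2)$. On the other hand, the terms with $k\le T^{1/8}/4$ show that

$$\Omega_N(h)\ge cTh^2\log T . \tag{14}$$

This proves (d). $\square$

### 4.3. Behavior of the stochastic part

**Lemma 4.** *Let $v$ be either $\mathbf 1_I$ or $(1-|t|)_+$. Let $p_k$, $|k|\le N\le T^3$, be $C^1$ functions on $[-1,1]$. Then*

$$\Big|\int\Big|\sum_kp_ke_{k\nu}\Big|^2v-\sum_k\int|p_k|^2v\Big|\le\frac{C\log T}T\sum_k(\|p_k\|_\infty+\|p_k'\|_\infty)^2 .$$

**Proof.** Put $n_k=\|p_k\|_\infty+\|p_k'\|_\infty$. Integration by parts bounds the term indexed by $k\ne l$ by $Cn_kn_l/(\nu|k-l|)$. Use $2n_kn_l\le n_k^2+n_l^2$ and sum. $\square$

**Lemma 5.** *Let $T^{-2}\le w\le T^{-1/8}$ and $N=\lfloor T^{1/4}/w\rfloor$. Let $\mathrm L$ be given by (3), with deterministic weights $\hat\lambda_k=\{1+o(1)\}\lambda_k$. Let $f$ range over a uniform class, the signal being possibly multiplied by $1+o(1)$. Then on $\mathcal A$, uniformly in $|h|\le2w$,*

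$$\mathrm L(\nu+h)-\mathrm L(\nu)=-\{1+o(1)\}V_N(h)+M(h)+o(1),$$

*where $M$ is a centered continuous process with $M(0)=0$ and the following properties.*

(a) *$\mathbf E|M(h)-M(h')|^p\le C_p\,\Omega_N(h-h')^{p/2}$ for every $p\ge2$.*

(b) *Outside a negligible event, $|M(h)|\le\log^2T\,\{1+\Omega_N(h)^{1/2}\}$ for all $|h|\le2w$.*

(c) *If $Nh_T\to\infty$, the finite-dimensional laws of $M(uh_T)$ converge to those of $B(u)$.*

*The same holds if the harmonics with $|k|<k_T$ or $|k|>N$ are deleted from both $f$ and $\mathrm L$.*

**Proof.** *Decomposition.* Insert Lemma 1 into (3). Since $\sum\lambda_k^2\le CK_T$, the terms $|\ell_k|^2$ and the products of $\ell_k$ with the noise sum to $O(\log^2T\sqrt{K_T/T})=o(1)$ on $\mathcal A$. Between $0$ and $h$, the products of $\ell_k$ with the signal change by at most

$$C\sum_{k=1}^N|m_k|\bar\ell_k(1\wedge kw)\le C\log T\Big(\sum_{k\ge1}|c_k|^2(1\wedge kw)^2\Big)^{1/2}\le Cw^{H/2}\log T=o(1).$$

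What remains has a deterministic, a linear and a quadratic part, as in [3]. The increment of the deterministic part is $-\sum_{k=1}^N\hat\lambda_k|m_k|^2\{1-\phi(kh)^2\}$, which equals $-\{1+o(1)\}V_N(h)$ by Lemma 3(d). With $\hat\lambda_{-k}=\hat\lambda_k$, the other two parts are

$$\mathrm X(h)=\int_I\sum_{0<|k|\le N}\hat\lambda_km_k\phi(kh)e_{k\nu+kh}\,dW,\qquad\Psi(h)=\sum_{k=1}^N\hat\lambda_k|\xi(k\nu+kh)|^2 .$$

Put $M(h)=\mathrm X(h)+\Psi(h)-\mathrm X(0)-\Psi(0)$. The increments of $\mathrm X$ and $\Psi$ lie in the first and second Wiener chaos respectively, so they are centered and uncorrelated.

*Variances.* Let $\delta=h-h'$. We apply Lemma 4 to multiples of

$$p_k=\phi(kh)e_{kh}-\phi(kh')e_{kh'}\qquad\text{and of}\qquad e_{kh}-e_{kh'} .$$

Since $Nw\le T^{1/4}$, both have $C^1$ norm at most $CT^{1/4}(1\wedge|k\delta|)$. Using Lemma 3(d) for the error term, we get

$$\operatorname{Var}\{\mathrm X(h)-\mathrm X(h')\}=2\sum_{k=1}^N\hat\lambda_k^2|m_k|^2\|p_k\|^2+o(\Omega_N(\delta)). \tag{15}$$

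The quadratic form $\Psi(h)-\Psi(h')$ has kernel $\chi(t-t')$, where $\chi=\frac12\sum_{0<|k|\le N}\hat\lambda_k(e_{kh}-e_{kh'})e_{k\nu}$. Its variance is $2\int\chi(t)^2(1-|t|)_+dt$. The Fourier transform of $(1-|t|)_+$ is $\phi^2$, so

$$\operatorname{Var}\{\Psi(h)-\Psi(h')\}=2\sum_{k=1}^N\hat\lambda_k^2\{1-\phi(k\delta)^2\}+o(\Omega_N(\delta)). \tag{16}$$

As $\|p_k\|\le C(1\wedge|k\delta|)$, both variances are $O(\Omega_N(\delta))$.

A Gaussian polynomial of degree two has exponential tails on the scale of its $L^2$ norm [2]. This gives (a). It also gives (b) on a grid of mesh $T^{-20}$. On $\mathcal A$, the functions $M$ and $\Omega_N^{1/2}$ are $T^8$-Lipschitz, so (b) extends to all $h$.

*Limit covariance.* Let $h=uh_T$ and $h'=u'h_T$, with $u,u'$ fixed. Since $\lambda_k\le K_T/k$,

$$\max_k\lambda_k(1\wedge kh_T)\le K_Th_T\to0 . \tag{17}$$

The quantity $1-\phi(k\delta)^2-\|p_k\|^2$ is the Gram determinant of $e_0,e_{kh},e_{kh'}$. It therefore lies between $0$ and $\{1-\phi(kh)^2\}\{1-\phi(kh')^2\}$. By (17), replacing $\|p_k\|^2$ by $1-\phi(k\delta)^2$ in (15) costs $o(1)$. Now add (15) and (16), and use Lemma 3(c), Lemma 3(d) and $\lambda_k(1+s_k)=s_k$:

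$$\operatorname{Var}\{M(h)-M(h')\}=2V_N(\delta)+o(1)\to|u-u'|^{2\gamma}.$$

*Normality.* Put $a_k=e_{k\nu+kh}$ and $a_k'=e_{k\nu}$. The operator of the form $\Psi(h)-\Psi(0)$ is

$$\tfrac12\sum_{0<|k|\le N}\hat\lambda_k\{(a_k-a_k')\otimes a_k+a_k'\otimes(a_k-a_k')\}.$$

By Lemma 4, each of the families $(a_k)$, $(a_k')$ and $((a_k-a_k')/(1\wedge|kh|))$ satisfies Bessel's inequality with a bounded constant. By (17), the operator norm tends to zero.

After diagonalization, a fixed linear combination of values of $M$ therefore has the form $\sum_i\{x_i\eta_i+x_i'(\eta_i^2-1)\}$, with independent standard normal $\eta_i$ and $\max_i|x_i'|\to0$. Its variance converges. Its characteristic function then converges to the corresponding normal one, which proves (c).

Finally, deleting the harmonics with $|k|<k_T$ changes the sums that define the drift and the variance at lag $\delta$ by $O(T\delta^2k_T^2)$. This is $o(\Omega_N(\delta))$ by (14). Deleting those with $|k|>N$ affects only the $\ell_k$, whose bounds remain valid. $\square$

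### 4.4. Proof of Proposition 1

One half of the data proposes a list of shapes, and the other half uses them to test candidate periods. As in the split tests of Wasserman, Ramdas and Balakrishnan [22], the tests keep their level whatever the list contains.

*Discretization.* Let $\mathcal N$ be a grid of mesh $T^{-(p+1)/\sigma}$ in $[T/\beta,T/\alpha]$. On $\mathcal W_\sigma$ we have $\|f\|_\delta\le R\delta^\sigma$. By (11), moving $\nu$ to the nearest grid point changes the law of the data by $o(T^{-p})$ in total variation. Moreover, (10) forces $h\ge cT^{-1/(2\sigma)}$, which exceeds the mesh. It thus suffices to obtain $|\hat\nu-\nu|\le h$, with probability $1-o(T^{-p})$, for $\nu\in\mathcal N$. Split the data by (4) with $\epsilon=1/2$.

*The lists.* For $\mu\in\mathcal N$, let $n_\mu=\lfloor\mu/2\rfloor$ and $I_\mu=[-n_\mu/\mu,0]$. The map

$$\iota_\mu b=|I_\mu|^{-1/2}\,b(\mu\,\cdot)\mathbf 1_{I_\mu}$$

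is an isometry from $L^2[0,1]$ into $L^2(I)$. Applying $\iota_\nu^*$ to $dy_1$ gives $(T|I_\nu|/2)^{1/2}f$ plus white noise, and $|I_\nu|\ge1/4$. By rescaling and adding noise, we obtain for each $\mu$ an observation $z_\mu$ such that $z_\nu=\sqrt{T/8}\,f+\xi$.

Let $\xi_1',\xi_2',\dots$ be further independent white noises. The list $\mathcal L_\mu$ consists of

$$\hat f\big((z_\mu+\xi_i')/\sqrt2\big),\qquad \hat f\in\mathcal C,\quad i\le T^{q+1},$$

where $q$ is chosen below. For $\mu=\nu$, each argument follows the auxiliary model with $S=T/16$.

Fix a dyadic $h'\ge h$ and an estimator $\hat f$ that satisfies (10) at $h'$. Put $t^2=\frac12C_1\log T$. Call a shape $v$ *good* if

$$\sqrt S\,\langle v,f\rangle_{h',*}\ge t\|v\|_{h',*}>0 .$$

The quantity $S(2\langle v,f\rangle_{h',*}-\|v\|_{h',*}^2)$ is at most $t^2$ if $v$ is not good, and it never exceeds $SR^2$. So $\hat f$ is good with probability at least $t^2/(SR^2)\ge1/T$.

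We must turn this small probability into a large one. Let $\pi(z)$ be the probability, over $\xi'$, that $\hat f((z+\xi')/\sqrt2)$ is good. The event $\{\pi(z_\nu)\ge1/(2T)\}$ has probability at least $1/(2T)$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give

$$\pi(z+u)\ge\pi(z)^2e^{-\|u\|^2}\qquad(u\in L^2).$$

By the Gaussian isoperimetric inequality [2], with probability at least $1-T^{-p-1}$, the point $z_\nu$ is within $L^2$ distance $C\sqrt{\log T}$ of $\{\pi\ge1/(2T)\}$. Then $\pi(z_\nu)\ge T^{-q}$, where $q$ depends only on $p$. (This is a form of Borell's reverse hypercontractivity; see [7].) In that case, $\mathcal L_\nu$ contains no good shape with conditional probability at most $Ce^{-T}$.

There are $O(\log T)$ scales $h'$. Hence, with probability $1-o(T^{-p})$, the list $\mathcal L_\nu$ contains a good shape for each of them.

*The tests.* Let $\tau,\mu\in\mathcal N$ with $0<|\mu-\tau|\le1$, and let $h'$ be dyadic with $h'\le|\mu-\tau|<2h'$. Put

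$$\chi_l(k)=e^{2\pi ikl\mu/\tau}-1,\qquad Q(k)=\frac1{n_\tau}\sum_{l=1}^{n_\tau}|\chi_l(k)|^2 .$$

For $|x|\le1/2$ we have $n^{-1}\sum_{l\le n}\sin^2(\pi lx)\ge c(1\wedge n|x|)^2$. Taking $x=k(\mu-\tau)/\tau$ gives

$$Q(k)\ge c(1\wedge|k|h')^2\qquad\text{for }0<|k|h'\le T/(4\beta).$$

Let $v\in\mathcal L_\mu$ have Fourier coefficients $v_k$. Define the real function $b_l$ by the coefficients $(1\wedge|k|h')^2v_k\chi_l(k)/Q(k)$ in this range of $k$, and zero elsewhere. Put

$$d=\frac1{n_\tau}\sum_{l=1}^{n_\tau}\{(\iota_\mu b_l)(\cdot-l/\tau)-\iota_\mu b_l\}.$$

This function is supported in $I$, and direct computation gives

$$\langle d,U_\tau f\rangle=0,\qquad\langle d,U_\mu f\rangle=|I_\mu|^{1/2}\langle v,f\rangle_{h',*},\qquad\|d\|\le C\|v\|_{h',*}. \tag{18}$$

The number of triples $(\tau,\mu,v)$ is bounded by a power of $T$ that does not depend on $C_1$, and the functions $d$ are independent of $y_2$. So there is $t_0=C\sqrt{\log T}$ such that, with probability $1-o(T^{-p})$, the noise part of every $\int d\,dy_2$ is at most $t_0\|d\|$ in absolute value.

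Reject $\tau$ if $\int d\,dy_2>t_0\|d\|$ for some $\mu$ and $v$. By the first relation in (18), $\nu$ is not rejected. If $h\le|\tau-\nu|\le1$, take $\mu=\nu$ and a good $v$. By the other two relations, the signal part of $\int d\,dy_2$ is at least $ct\|d\|>0$. For large $C_1$ we have $ct>2t_0$, so $\tau$ is rejected.

Let $\hat\nu$ be any unrejected grid point within distance $1/2$ of $\nu_1$, or $T/\beta$ if there is none. By Lemma 2, $|\hat\nu-\nu|<h$ with probability $1-o(T^{-p})$. $\square$
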